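\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\centering\scshape}{\thesection}{0.5em}{}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\er}{\boldsymbol{e_r}}
\newcommand{\et}{\boldsymbol{e_\theta}}
\newcommand{\ez}{\boldsymbol{e_z}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\normalsize\bf A SHORT PROOF OF THE CHARACTERIZATION OF STEADY
NAVIER-STOKES FLOWS IN A PIPE WITH SLIP BOUNDARY CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
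\maketitle

\begin{abstract}
We study the stationary Navier-Stokes equations in an infinite circular pipe.
Under the total Navier-slip condition, Li, Pan and Yang proved that a smooth
$W^{1,\infty}$ solution is a helical flow $u=(-C_1x_2,C_1x_1,C_2)$ if it is
axially symmetric with zero flux, or if it is periodic along the pipe.

First, we prove both cases by one short argument, which uses only the
divergence theorem and the Arzel\`a-Ascoli theorem. The argument needs no
symmetry, no periodicity and no condition on the flux. It therefore also
settles the frictionless case of a conjecture of the same authors.

Second, we derive their other two theorems, on axially symmetric flows with a
component independent of $x_3$ and on the Navier-Hodge-Lions condition, with
the help of one elementary inequality in one variable.

\medskip
{\sc Keywords:} Navier-Stokes equations, slip boundary conditions, helical
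flows, Liouville theorem, relative energy.

{\sc Mathematics Subject Classification 2020:} 35Q30, 35B53, 76D05
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^2$ be the open unit disc and $\D=\Sigma\times\R$. We
consider a velocity $u$ and a pressure $p$, smooth on $\overline{\D}$, that solve
\begin{equation}\label{NS}
u\cdot\na u+\na p=\Delta u,\qquad \dv u=0\qquad\text{in }\D .
\end{equation}
On the wall $\p\D$ we impose either the {\bf total Navier-slip condition}
\begin{equation}\label{NSB}\tag{NSB}
u\cdot\bn=0,\qquad (\bS u\,\bn)_\tau=0,
\end{equation}
or the {\bf Navier-Hodge-Lions condition}
\begin{equation}\label{NHL}\tag{NHLB}
u\cdot\bn=0,\qquad (\na\times u)\times\bn=0 .
\end{equation}
Here $\bS u=\frac12(\na u+(\na u)^T)$, the vector $\bn$ is the outer unit
normal, and $\tau$ marks the tangential part. We write $x=(x_h,z)$ and use
cylindrical coordinates $(r,\theta,z)$ with frame $\er,\et,\ez$. A flow is
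axially symmetric if $u_r,u_\theta,u_z$ do not depend on $\theta$. By the
divergence theorem, the flux $\Phi=\int_\Sigma u_z\,dx_h$ does not depend on $z$.

The classification of steady flows in a straight pipe is closely tied to
Leray's problem. For no-slip walls, the small-flux theory is due to Amick
\cite{Amick} and to Ladyzhenskaya and Solonnikov \cite{LS}. Sha, Wang and Xie
\cite{SWX} recently treated bounded axially symmetric flows of any flux with
$u_z\ge0$. For slip walls with positive friction, uniqueness under a bound on
the flux is proved in \cite{LPY2,LLZ,LW}. Related Liouville theorems in a slab
can be found in \cite{BGWX,HWX}.

Without friction, the flux does not determine the flow. With $c:=\Phi/\pi$,
each of the \emph{helical flows}
\begin{equation}\label{helical}
h_a:=ar\,\et+c\,\ez,\qquad p=\tfrac12a^2r^2+\text{const},\qquad a\in\R,
\end{equation}
solves \eqref{NS}, \eqref{NSB} and has flux $\Phi$. Li, Pan and Yang \cite{LPY}
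asked whether these are the only solutions in $W^{1,\infty}(\D)$. Their main
theorem \cite[Theorem 1.1]{LPY} consists of Cases I and II below. Our purpose is
to give a simple proof of it, and the proof answers their question in full.

\begin{theorem}\label{th1}
Every smooth solution $u\in W^{1,\infty}(\D)$ of \eqref{NS}, \eqref{NSB} is one
of the helical flows \eqref{helical}. In particular:
\begin{itemize}
\item[\bf I.] a smooth axially symmetric solution in $W^{1,\infty}(\D)$ with
$\Phi=0$ is a rotation $u=ar\,\et$, with $p=\frac12a^2r^2+\mathrm{const}$;
\item[\bf II.] a smooth solution whose velocity is periodic in $z$ is a helical flow.
\end{itemize}
\end{theorem}

\begin{remark}
Case II follows from the first sentence because a smooth periodic field belongs
to $W^{1,\infty}(\D)$. The first sentence also contains the zero-friction case of
\cite[Conjecture 1.6]{LPY}, without the axial symmetry assumed there. We know of
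no earlier proof of that case.
\end{remark}

The other two results of \cite{LPY}, Theorems 1.3 and 1.5 there, also have short
proofs. Neither is used for Theorem \ref{th1}. Write $\omega=\na\times u$.

\begin{theorem}\label{th2}
A smooth axially symmetric solution of \eqref{NS}, \eqref{NSB} is a helical flow
in each of the following cases:
\begin{itemize}
\item[\bf I.] $u_\theta$ does not depend on $z$, and for some $0\le\beta<1$ and $M\ge0$,
\begin{equation}\label{growth}
|u_z|\le C(1+|z|)^{\beta},\qquad|\omega_\theta|\le C(1+|z|)^{M};
\end{equation}
\item[\bf II.] $u_z$ does not depend on $z$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{LPY}, Case I carries a further exponential bound on $u_r$, which we do
not need. This is consistent with the counterexample in \cite[Remark 1.4]{LPY},
where $u_z$ also grows exponentially.
\end{remark}

\begin{theorem}\label{th3}
If a smooth solution of \eqref{NS}, \eqref{NHL} satisfies
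$|\na u|\le C(1+|z|)^\beta$ for some $0\le\beta<1$, then $u=c\,\ez$.
\end{theorem}

Let us describe the proof of Theorem \ref{th1}. As in \cite{LPY}, the aim is to
get $\bS u=0$ from an energy identity. For Case I, the proof in \cite{LPY} bounds
$\p_z\omega_\theta$ by Moser iteration, deduces a pointwise bound on the
oscillation of $p$, and then shows that $u_z\in L^2(\D)$. Case II is treated
there by a separate argument. We need none of these steps. The energy flux of
$u-h_a$ is monotone in $z$ and, after averaging, bounded. Hence $\bS u\in L^2(\D)$,
and far translates of $u$ accumulate at helical flows. The main point is to take
for $h_a$ an \emph{upstream} limit of $u$. The monotone quantity then starts from
zero and ends at a nonpositive value, so it is constant.

Several ingredients are borrowed. Energy identities for the difference of two
flows are classical. Averaging over a unit length of pipe, and removing the
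pressure by solving a divergence equation, go back to \cite{LS}; see also
\cite{BGWX,LLZ}. That equation is usually solved with Bogovski\u{\i}'s operator
\cite{Bog}. Here it is solved on each cross section, as is done for a different
purpose in \cite{LPY2}, and two one-dimensional integrations suffice. Taking
limits of translates is a standard device in Liouville theorems; see
\cite{KNSS,SWX}. For Theorems \ref{th2} and \ref{th3}, a weighted estimate of the
usual Phragm\'en-Lindel\"of kind replaces the Moser iteration, the Bessel barrier
and the Ladyzhenskaya-Solonnikov lemma used in \cite{LPY}.

Throughout, $Q_t:=\Sigma\times(t,t+1)$ and
\[
f:=u_z-c,\qquad\text{so that}\qquad\int_\Sigma f\,dx_h=0\quad\text{for every }z .
\]
Constants $C$ may depend on the solution and on $a$, but not on $z$ or $t$.
Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of Theorems
\ref{th1}, \ref{th2} and \ref{th3}. The appendix gives the cylindrical form of
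the boundary conditions, which only Sections \ref{S3} and \ref{S4} require.

\section{Proof of Theorem \ref{th1}}\label{S2}

We use the identity $\Delta u=2\dv\bS u$ and the following form of \eqref{NSB}:
on $\p\D$ one has $(\bS u\,X)\cdot\bn=0$ for every tangent vector $X$.

\subsection{Rigid motions}

\begin{lemma}\label{rigid}
Let $I$ be an open interval and let $v$ be a continuous field on
$\overline\Sigma\times I$, tangent to the wall and with flux $\Phi$. If $\bS v=0$
in the sense of distributions, then $v=h_a$ for some $a\in\R$.
\end{lemma}

\begin{proof}
Since $\p_j\p_kv_i=\p_j(\bS v)_{ik}+\p_k(\bS v)_{ij}-\p_i(\bS v)_{jk}=0$, the field
$v$ is affine with skew gradient, say $v=b+\xi\times x$. On the wall
$x=\bn+z\ez$, so $(b+z\,\xi\times\ez)\cdot\bn=0$ for all $z\in I$ and all
horizontal unit vectors $\bn$. Thus $b$ and $\xi$ are vertical, and the flux
gives $b=c\,\ez$.
\end{proof}

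\subsection{The pressure term}

\begin{lemma}\label{pressure}
Under the assumptions of Theorem \ref{th1},
\[
\Big|\int_{Q_t}pf\,dx\Big|\le C\delta(t),\qquad\text{where}\quad
\delta(t):=\|\bS u\|_{L^2(Q_t)}+\|f\|_{L^\infty(Q_t)} .
\]
\end{lemma}

\begin{proof}
Let $\bar f(r,z)$ be the mean of $f$ over $\theta$, and define the horizontal field
\begin{equation}\label{V}
V:=A\,r\er+B\,r\et,\qquad A:=\int_0^1\bar f(sr,z)\,s\,ds,\qquad
B:=\int_0^\theta(f-\bar f)(r,\vartheta,z)\,d\vartheta .
\end{equation}
The function $B$ is $2\pi$-periodic in $\theta$, and
$r^2A=\int_0^r\bar f(\rho,z)\rho\,d\rho$ vanishes at $r=1$ because $f$ has mean
zero on $\Sigma$. Hence
\begin{equation}\label{divV}
\dv V=r^{-1}\p_r(r^2A)+\p_\theta B=f\quad\text{in }\D,\qquad
V\cdot\bn=0\quad\text{on }\p\D .
\end{equation}
The fields $r\er$ and $r\et$ are linear in $x$, and $r|\na B|$ involves no
negative power of $r$. So on each cross section
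\begin{equation}\label{Vbound}
\|V\|_{L^\infty(\Sigma)}\le C\|f\|_{L^\infty(\Sigma)},\qquad
\|\na V\|_{L^\infty(\Sigma)}\le
C\big(\|f\|_{L^\infty(\Sigma)}+\|\na f\|_{L^\infty(\Sigma)}\big).
\end{equation}
As $V$ is smooth off the axis and tends to zero at the axis, it is Lipschitz.
It is tangent to all of $\p Q_t$. By \eqref{divV}, \eqref{NS} and \eqref{NSB},
\[
\int_{Q_t}pf=-\int_{Q_t}\na p\cdot V
=\int_{Q_t}\big[(u\cdot\na u)\cdot V+2\,\bS u:\na V\big]
-2\Big[\int_\Sigma(\bS u\,V)_z\,dx_h\Big]_{z=t}^{z=t+1}.
\]
Recall that $u$, $\na u$ and $\na V$ are bounded. The term with $\na V$ is
therefore at most $C\|\bS u\|_{L^2(Q_t)}$ in absolute value, and the others are at
most $C\|f\|_{L^\infty(Q_t)}$.
\end{proof}

\subsection{End of the proof}

The reflection $z\mapsto-z$, $u_z\mapsto-u_z$ preserves \eqref{NS}, \eqref{NSB}
and the class of helical flows. So we may assume $c\ge0$.

\medskip
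\noindent{\bf A monotone quantity.}
Fix $a\in\R$ and put $w=u-h_a$, $q=p-\frac12a^2r^2$. Since $\bS h_a=0$ and
$h_a\cdot\na h_a=-\na(\frac12a^2r^2)$,
\[
u\cdot\na w+w\cdot\na h_a+\na q=2\dv\bS u .
\]
Take the scalar product with $w$. The term $(w\cdot\na h_a)\cdot w$ vanishes
because $\na h_a$ is skew. As $\bS w=\bS u$, we get
\[
\dv J=2|\bS u|^2,\qquad J:=2\,\bS u\,w-\tfrac12|w|^2u-qw .
\]
By \eqref{NSB}, $J\cdot\bn=0$ on the wall. The divergence theorem on $Q_t$ then
shows that $F_a(t):=\int_{Q_t}J_z\,dx$ satisfies
\begin{equation}\label{mono}
F_a'(t)=2\int_{Q_t}|\bS u|^2\,dx\ \ge 0 .
\end{equation}
On the other hand, $u_z=c+f$ and $w_z=f$, so
\[
J_z=-\tfrac c2|w|^2+2(\bS u\,w)_z-\tfrac12\big(|w|^2-a^2r^2\big)f-pf .
\]
Since $w$ is bounded, Lemma \ref{pressure} gives
\begin{equation}\label{key}
\Big|F_a(t)+\frac c2\int_{Q_t}|u-h_a|^2\,dx\Big|\le C\delta(t).
\end{equation}

\noindent{\bf Limits at the two ends.}
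By \eqref{key}, $F_0$ is bounded. Integrating \eqref{mono} over $t\in\R$, we
find $\bS u\in L^2(\D)$, so $\|\bS u\|_{L^2(Q_t)}\to0$ as $|t|\to\infty$. The
translates $u(\cdot+t\ez)$ are uniformly bounded and uniformly Lipschitz. By the
Arzel\`a-Ascoli theorem they converge uniformly on $\overline{Q_0}$ along two
sequences $t_k^\pm\to\pm\infty$. Both limits satisfy the hypotheses of Lemma
\ref{rigid}, so they are helical flows $h_{a_\pm}$. These do not depend on $z$
and have vertical component $c$. Hence
\[
\|u-h_{a_\pm}\|_{L^\infty(Q_{t_k^\pm})}\to0\qquad\text{and}\qquad\delta(t_k^\pm)\to0 .
\]

\noindent{\bf Vanishing of $\bS u$.}
Now choose $a=a_-$. By \eqref{key},
\[
F_a(t_k^-)\to0,\qquad
F_a(t_k^+)\to-\frac c2\int_{Q_0}|h_{a_+}-h_{a_-}|^2\,dx\ \le0 .
\]
Since $F_a$ is nondecreasing, it vanishes identically, and \eqref{mono} gives
$\bS u=0$ in $\D$. By Lemma \ref{rigid}, $u$ is a helical flow, and \eqref{NS}
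gives the pressure in \eqref{helical}. \qed

\section{Proof of Theorem \ref{th2}}\label{S3}

The following lemma is used in this section and the next. Primes denote
derivatives in $z$.

\begin{lemma}\label{ode}
Let $y\ge0$ be a continuous function on $\R$ of at most polynomial growth. Suppose
that $y\le G''+H'$ in the sense of distributions, where $G,H$ are measurable and
\[
|G|\le Cy,\qquad|H|\le C(1+|z|)^\beta y\qquad\text{for some }0\le\beta<1 .
\]
Then $y\equiv0$.
\end{lemma}

\begin{proof}
Choose $m\ge0$ with $y\le C(1+|z|)^m$, and let $\chi=(K^2+z^2)^{-(m+2)/2}$ with
$K\ge1$. Then
\[
|\chi''|+(1+|z|)^\beta|\chi'|\le CK^{\beta-1}\chi ,
\]
with $C$ independent of $K$. Since $(1+|z|)^\beta\chi y$ is integrable, a cut-off
and dominated convergence allow $\chi$ as a test function. Thus
\[
\int_\R\chi y\le\int_\R(\chi''G-\chi'H)\le CK^{\beta-1}\int_\R\chi y<\infty .
\]
For large $K$ this forces $y\equiv0$.
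\end{proof}

\subsection{Proof of Case I}

We reduce this case to Case II. As in \cite{LPY}, consider
$\Omega=\omega_\theta/r$. It is smooth on $\overline\D$ by axial symmetry, and it
vanishes on the wall by \eqref{bc}. The vorticity equation reads
\[
L\Omega=-r^{-2}\p_z(u_\theta^2)=0,\qquad L:=\Delta+\tfrac2r\p_r-u\cdot\na .
\]
For $\varepsilon>0$ let $g=(\varepsilon^2+\Omega^2)^{3/4}$. The chain rule gives
\[
Lg\ \ge\ \tfrac34(\varepsilon^2+\Omega^2)^{-1/4}|\na\Omega|^2\ \ge\ |\na\sqrt g|^2 .
\]
On the wall, $\p_rg=0$ and $g$ takes its least possible value
$\varepsilon^{3/2}$. In particular
$\int_\Sigma\frac2r\p_rg\,dx_h=4\pi\,(g|_{r=1}-g|_{r=0})\le0$. Integrating over
$\Sigma$ and applying Poincar\'e's inequality to $\sqrt g-\varepsilon^{3/4}$, we
obtain an absolute constant $\lambda>0$ with
\[
\lambda\int_\Sigma\big(\sqrt g-\varepsilon^{3/4}\big)^2
\le\Big(\int_\Sigma g\Big)''-\Big(\int_\Sigma u_zg\Big)' .
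\]
Let $\varepsilon\to0$ and set $y=\int_\Sigma|\Omega|^{3/2}dx_h$. Then
$\lambda y\le y''-\big(\int_\Sigma u_z|\Omega|^{3/2}\big)'$ in the sense of
distributions. By \eqref{growth},
\[
y\le C(1+|z|)^{3M/2}\int_0^1r^{-1/2}dr,\qquad
\Big|\int_\Sigma u_z|\Omega|^{3/2}\Big|\le C(1+|z|)^\beta y .
\]
Lemma \ref{ode} now gives $\omega_\theta\equiv0$.

Consequently $\Delta f=-r^{-1}\p_r(r\omega_\theta)=0$, and $\p_rf=0$ on the wall
by \eqref{bc}. Since $f$ has mean zero on $\Sigma$, Poincar\'e's inequality yields
\[
\int_\Sigma f^2\le C\int_\Sigma|\na f|^2=\frac C2\Big(\int_\Sigma f^2\Big)'' .
\]
By \eqref{growth} and Lemma \ref{ode}, $f\equiv0$. So $u_z=c$, and Case II
applies. \qed

\subsection{Proof of Case II}

The reduction to $z$-independent flows is that of \cite[Section 3.2]{LPY}.
Incompressibility gives $\p_r(ru_r)=0$, so $u_r=0$. The radial and vertical
equations become $\p_rp=u_\theta^2/r$ and $\p_zp=\Delta u_z$. Hence
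$\p_z(u_\theta^2)=r\p_r\Delta u_z$ does not depend on $z$. For each $r$, the
function $u_\theta^2$ is thus affine in $z$ and nonnegative, so it is constant in
$z$. By continuity, so is $u_\theta$. Therefore $u$ does not depend on $z$, and
Theorem \ref{th1} applies. \qed

\section{Proof of Theorem \ref{th3}}\label{S4}

Let $v=u-c\,\ez$ and $y(z)=\int_\Sigma|\na v|^2dx_h$. By assumption, $y$ grows at
most polynomially. The component $v_z=f$ has mean zero on $\Sigma$, and for
$j=1,2$,
\[
\int_\Sigma v_j\,dx_h=-\int_\Sigma x_j(\p_1v_1+\p_2v_2)\,dx_h .
\]
So the mean of $v$ over $\Sigma$ is at most $C\sqrt y$ in absolute value. The
Poincar\'e and trace inequalities and the bound on $\na u$ now give
\begin{equation}\label{vb}
\|v\|_{L^2(\Sigma)}^2+\|v\|_{L^2(\p\Sigma)}^2\le Cy,\qquad
\|u\|_{L^\infty(\Sigma)}\le C(1+|z|)^\beta .
\end{equation}

Define $V$ by \eqref{V}. It is locally Lipschitz and satisfies \eqref{divV}. The
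bounds \eqref{Vbound} also hold with $L^2(\Sigma)$ in place of $L^\infty(\Sigma)$.
For $B$ and its derivatives this is the Cauchy-Schwarz inequality in $\theta$.
For $A$ and its derivatives it is Minkowski's inequality together with
$\|\varphi(s\,\cdot)\|_{L^2(\Sigma)}\le s^{-1}\|\varphi\|_{L^2(\Sigma)}$ for
$0<s\le1$. Using \eqref{vb} and the trace inequality, we get
\begin{equation}\label{Vb}
\|V\|_{L^2(\Sigma)}^2+\|\na V\|_{L^2(\Sigma)}^2+\|V\|_{L^2(\p\Sigma)}^2\le Cy .
\end{equation}

By \eqref{bc}, $\p_rv\cdot X=-v_\theta X_\theta$ on the wall for every tangent
vector $X$. Multiply $u\cdot\na v+\na p=\Delta v$ by $v$, and then by $V$, and
integrate over $\Sigma$. This gives
\begin{align*}
y+\int_{\p\Sigma}v_\theta^2
&=\Big(\frac12\int_\Sigma|v|^2\Big)''
-\Big(\frac12\int_\Sigma|v|^2u_z+\int_\Sigma pf\Big)',\\
\int_\Sigma pf&=R-\Big(\int_\Sigma\p_zv\cdot V\Big)',
\end{align*}
where
\[
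R:=\int_\Sigma\big[(u\cdot\na v)\cdot V+\na v:\na V\big]+\int_{\p\Sigma}v_\theta V_\theta .
\]
Therefore $y\le G''+H'$ with
\[
G=\int_\Sigma\Big(\frac12|v|^2+\p_zv\cdot V\Big),\qquad
H=-\frac12\int_\Sigma|v|^2u_z-R .
\]
By \eqref{vb} and \eqref{Vb}, $|G|\le Cy$ and $|H|\le C(1+|z|)^\beta y$. Lemma
\ref{ode} gives $y\equiv0$, and then $v\equiv0$ by \eqref{vb}. \qed

\appendix
\section{The boundary conditions in cylindrical coordinates}

Both conditions include $u_r=0$ at $r=1$, so $\p_\theta u_r=\p_zu_r=0$ there. At
$r=1$ we thus have
\[
2(\bS u\,\bn)_\tau=(\p_ru_\theta-u_\theta)\,\et+\p_ru_z\,\ez,\qquad
\omega_\theta=-\p_ru_z,\qquad\omega_z=\p_ru_\theta+u_\theta .
\]
Hence, on the wall,
\begin{equation}\label{bc}
u_r=\p_ru_z=\omega_\theta=0,\qquad
\p_ru_\theta=
\begin{cases}
\phantom{-}u_\theta&\text{under \eqref{NSB}},\\
-u_\theta&\text{under \eqref{NHL}}.
\end{cases}
\end{equation}

\end{document}
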